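\documentclass[twocolumn,prl,aps,10pt]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\Gc}{G_\mathrm{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Higher-form symmetry and Higgs-confinement continuity with superfluidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that confinement and Higgs regimes with superfluidity can be connected without a phase transition of any finite order. The $\mathbb{Z}_K$ higher-form symmetry that Hidaka and Kondo found in the Higgs regime is present along the whole path. The result holds for abelian and nonabelian lattice gauge theories in three or more spacetime dimensions, either at large superfluid stiffness without dynamical vortices, or with heavy dynamical vortices. It extends the Fradkin-Shenker-Osterwalder-Seiler theorem to a gapless phase, with infinite differentiability in place of analyticity. Thus neither the emergent symmetry nor the holonomy around a vortex forces such a transition in the bulk.
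\end{abstract}
\maketitle

\paragraph{Introduction}
Two states of matter belong to the same phase if some path of couplings joins them without a singularity. In gauge theories with a fundamental Higgs field, such a path exists between the confinement and Higgs regimes~\cite{OS,FS,BR}. The proof is a convergent cluster expansion, which also produces a mass gap. It therefore does not apply when there is a Nambu-Goldstone boson.

This is the case of interest in dense QCD. Hadronic matter and color-flavor locked (CFL) quark matter~\cite{ARW} are both superfluids, and Sch\"afer and Wilczek conjectured that they are continuously connected~\cite{SW}. The conjecture was questioned because the nonabelian vortices of the CFL phase~\cite{BDM} carry a $\mathbb{Z}_3$ holonomy~\cite{CSY}. Hirono and Tanizaki showed that the associated higher-form symmetry~\cite{GKSW} is unbroken, so that the holonomy does not imply topological order~\cite{HT}. Cherman, Jacobson, Sen, and Yaffe argued that it can nevertheless signal a phase transition~\cite{CJSY1}.

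Hidaka and Kondo~\cite{HK} gave a general form to the symmetry. When the gauge group and the global $\mathrm{U}(1)$ share a subgroup $\mathbb{Z}_K$, they constructed the generator of a $\mathbb{Z}_K$ $(d-1)$-form symmetry in the low-energy effective theory of the Higgs regime, where $d$ is the spatial dimension. They proposed that this symmetry distinguishes the two regimes, and conjectured a phase transition with an open Wilson line as the order parameter.

Later work has not decided whether there must be a transition. Hayashi found that the holonomy interpolates continuously in the strong-coupling and deep Higgs limits of lattice models~\cite{Hayashi}. Cherman \textit{et al.}\ instead found a jump in a model without dynamical vortices, and left open whether a bulk transition accompanies it~\cite{CJSY2}. Hayata, Hidaka, and Kondo observed numerically a transition on the vortex and detected none in the bulk~\cite{HHK}. None of these works controls the bulk theory in infinite volume.

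In this letter, we provide that control. We construct the generator of Ref.~\cite{HK} nonperturbatively and show that the symmetry extends into the confinement regime. We then prove that local observables are infinitely differentiable in the couplings, in a superfluid region that contains both regimes. To our knowledge, this is the first proof of Higgs-confinement continuity with a Nambu-Goldstone boson coupled to the gauge sector.

\paragraph{Formulation and result}
We work on a periodic hypercubic lattice of side $L$ in $D=d+1\geq3$ Euclidean dimensions. The gauge group $\Gc$ is any closed subgroup of $\mathrm{U}(N)$ that contains the scalar matrix $z=e^{2\pi\ri/K}$, $K\geq2$. The gauge field is $g_\ell\in\Gc$ on links $\ell=(x,y)$.

The Higgs field takes values in the coset $(\Gc\times\mathrm{U}(1))/\mathbb{Z}_K$ of Ref.~\cite{HK}. We represent it in Villain form by $\xi_x\in\Gc$, $\varphi_x\in\mathbb{R}$, and $n_\ell\in\mathbb{Z}$, with the identification
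\begin{equation}
(\xi,\varphi,n)\sim(\xi z^{-k},\,\varphi+2\pi k,\,n+dk),\quad k_x\in\mathbb{Z}.
\label{eq:ident}
\end{equation}
The charged field is $\Phi=\xi e^{\ri\varphi/K}$, and $e^{\ri\varphi}$ is the order parameter of the global symmetry $\mathrm{U}(1)_\mathrm{B}$. The variables
\begin{equation}
\psi=d\varphi-2\pi n,\quad X_\ell=z^{n_\ell}\xi_x^\dag g_\ell\xi_y,\quad q=dn
\end{equation}
are invariant under Eq.~\eqref{eq:ident} and under gauge transformations. They are the superfluid velocity, the massive vector field, and the vorticity. We take the action
\begin{align}
S={}&-\beta\sum_p w(g_p)-\kappa\sum_\ell h(X_\ell,\psi_\ell)\notag\\
&+\frac J2\sum_\ell\psi_\ell^2+M\sum_p|q_p|,
\label{eq:action}
\end{align}
where $g_p$ is the plaquette product and $w(g)=N^{-1}\mathrm{Re}\tr g-1$. The real function $h$ is continuous, and it extends to a bounded function analytic in $\psi$ in a strip around the real axis. This includes the usual hopping term, since $\Phi_x^\dag g_\ell\Phi_y=X_\ell e^{\ri\psi_\ell/K}$.

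We consider two classes of models.

\emph{Class A.} The function $h$ is arbitrary and $M=\infty$. Vortices then appear only as inserted defects, as in the effective theory of Ref.~\cite{HK} and in the modified Villain formulation~\cite{SG,GLSS} used in Ref.~\cite{CJSY2}.

\emph{Class B.} Vortices are dynamical, $M<\infty$. Here $h$ depends only on $X$, and both $\Gc$ and $h$ are invariant under complex conjugation.

As a boundary condition, we exclude vortices of the size of the torus and net winding around it. Precisely, call two plaquettes adjacent if their distance is at most one. We require each connected component $q_i$ of $q$ to have diameter less than $L/4$, and $n=\sum_i n[q_i]$ up to Eq.~\eqref{eq:ident}. Here $n[q_i]$ is the solution of $dn=q_i$ obtained by sweeping the cycle dual to $q_i$ to a corner of its bounding box, one axis at a time. It is odd in $q_i$, covariant under translations, and obeys $\|n[q_i]\|_1\leq c\|q_i\|_1^2$. Throughout, $c$ denotes constants independent of $L$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the $\ell^2$ product and norm of one-forms, and $P$ for the orthogonal projection onto exact one-forms.

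At $\kappa=0$ the gauge field decouples, and it confines for small $\beta$~\cite{OS}. Large $\kappa$ is the Higgs regime. For a constant $\beta_0>0$ fixed below, we join the two through the region
\begin{equation}
\mathcal{R}=\{\kappa\geq0,\ 0\leq\beta<\beta_0\}.
\label{eq:strip}
\end{equation}
If $h$ has a nondegenerate maximum at $X=1$, in the sense that
\begin{equation}
c_1w(X)\leq h(X,\psi)-h(1,\psi)\leq c_2w(X)
\label{eq:pin}
\end{equation}
for some $c_1,c_2>0$ and all real $\psi$, we take instead
\begin{equation}
\mathcal{R}=\{\kappa\geq0,\ 0\leq\beta<\beta_0(1+\kappa)\}.
\label{eq:wedge}
\end{equation}
This region reaches arbitrarily weak gauge coupling.

Let us construct the symmetry generators. The winding number on a closed line $C$ is $\nu(C)=(C,\psi)/2\pi=-(C,n)$, and it defines $U(e^{\ri\theta},C)=e^{\ri\theta\nu(C)}$. The lattice form of the flat connection of Ref.~\cite{HK} is $a_\ell=z^{-n_\ell}\xi_x\xi_y^\dag$. For an irreducible representation $\rho$ of dimension $d_\rho$ with $\rho(z)=e^{2\pi\ri m_\rho/K}$, the $\mathbb{Z}_K$ generator is
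\begin{equation}
W(\rho,C)\coloneqq\frac{1}{d_\rho}\tr\rho\Big[\prod_{\ell\in C}a_\ell\Big]
=U(e^{2\pi\ri m_\rho/K},C).
\label{eq:W}
\end{equation}
The second equality holds in every configuration, because the factors of $\xi$ cancel around $C$.

By a local observable we mean a bounded function of finitely many $X_\ell$ and $q_p$. In class A it may also depend on finitely many $\psi_\ell$, with the same analyticity as $h$.

Our main result is the following. Fix a compact set $\mathcal{Q}\subset\mathcal{R}$. Let $J$ be sufficiently large in class A. In class B, let $J>0$ be arbitrary and $M$ sufficiently large. Then three statements hold everywhere on $\mathcal{Q}$, uniformly in $L$.

(i) \emph{Symmetry.} In class A, $U$ and $W$ are exactly topological. In class B, for every simple loop of length $l$,
\begin{equation}
1\geq\ev{U(e^{\ri\theta},C)}\geq\exp\big(-c\,\theta^2e^{-M/2}\,l\big).
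\label{eq:emergent}
\end{equation}
By Eq.~\eqref{eq:W}, the $\mathbb{Z}_K$ symmetry is thus violated at a rate per unit length that is exponentially small in $M$.

(ii) \emph{Superfluidity.} The correlator $\ev{\cos(\varphi_x-\varphi_y)}$ is bounded below by a positive constant, and for every real one-form $f$,
\begin{equation}
\big|\,J\ev{(f,\psi)^2}-|Pf|^2\,\big|\leq\tfrac14|f|^2 .
\label{eq:pole}
\end{equation}
The longitudinal and transverse parts of $\ev{\psi\psi}$ therefore differ down to zero momentum, and the theory is gapless.

(iii) \emph{Continuity.} The expectation value of every local observable converges as $L\to\infty$, together with all its derivatives in $\beta$ and $\kappa$. The limit is infinitely differentiable. This includes the first derivatives of the free-energy density, which are sums of $\ev{w}$ and $\ev{h}$.

The class A part of (i) is immediate. Since $dn=0$ away from defects, $\nu(C)$ is the linking number of $C$ with the inserted vortices. We prove the rest in two steps. We first integrate out the gapped fields exactly, and then treat the remaining massless field.

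\paragraph{Effective theory}
We will bring the partition function to the form
\begin{equation}
Z\propto\int_{\Pi\eta=\eta}d\eta\;e^{-\frac12|\eta|^2-V(\eta)},
\label{eq:eff}
\end{equation}
where $\Pi$ is a projection and $V$ is quasilocal. We denote the corresponding probability measure by $\mu$.

We first change variables from $g_\ell$ to $X_\ell$. The field $\xi$ drops out, and $w(g_p)=w(z^{-q_p}X_p)$. In class A we have $n=0$, and we set $\eta=\sqrt J\psi$ and $\Pi=P$. In class B we use the sine-Gordon transformation, as is done for the pure Villain model~\cite{FrSp,DW}. At fixed $n$, the field $P\psi$ is Gaussian with covariance $P/J$, and integrating it out leaves $\exp(-2\pi^2J|(1-P)n|^2)$. This is the average of $e^{2\pi\ri\sqrt J(\eta,n)}$ over a Gaussian field $\eta$ with covariance $\Pi=1-P$. In both classes, $e^{-V(\eta)}$ is the remaining integral over $X$ and sum over $q$. It is defined for all real one-forms $\eta$.

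We compute $V$ by the expansion of Ref.~\cite{OS}. Let $\lambda_\psi$ be the one-link probability measure proportional to $e^{\kappa h(X,\psi)}dX$. Set $F_p=e^{\beta w(X_p)}-1$, and let $\delta$ be the supremum over $\psi$ of the $L^{8D}$ norm of $F_p$ in $\prod_\ell\lambda_{\psi_\ell}$. Since $|F_p|\leq\beta|w(X_p)|$, we always have $\delta\leq2\beta$.

Under Eq.~\eqref{eq:pin} this bound improves. The identity $|w(X)|=\|X-1\|_\mathrm{HS}^2/2N$ implies $|w(X_p)|\leq4\sum_{\ell\in\partial p}|w(X_\ell)|$, and Laplace's method gives
\begin{equation}
\int|w|^{8D}d\lambda_\psi\leq\frac{\int|w|^{8D}e^{c_2\kappa w}dX}{\int e^{c_1\kappa w}dX}\leq\frac{c}{(1+\kappa)^{8D}}.
\end{equation}
Hence $\delta\leq c\beta/(1+\kappa)$. In either case we can choose $\beta_0$ so that $\delta<\delta_0$ on $\mathcal{R}$, where $\delta_0$ is a small constant depending only on $D$.

Now expand $\prod(1+F_p)$ over the plaquettes with $q_p=0$. Group the plaquettes that carry a factor $F_p$ or a vortex into connected sets $Y$. The integrals and the constraints on $q$ factorize over these sets. We obtain a gas of nonadjacent polymers $\gamma=(Y,q)$, of size $|\gamma|=|Y|+\|q\|_1$, with activities
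\begin{equation}
\zeta(\gamma)=\int\prod_\ell d\lambda_{\psi_\ell}\prod_{\substack{p\in Y\\q_p=0}}F_p\prod_{q_p\neq0}e^{\beta w(z^{-q_p}X_p)-M|q_p|}.
\end{equation}
In class B, $\zeta(\gamma)$ also includes the phase $e^{2\pi\ri\sqrt J(\eta,n)}$ of the vortices in $\gamma$.

The plaquettes can be divided into $8D$ families such that no two in a family share a link. We apply H\"older's inequality between families and independence within each. This gives
\begin{equation}
|\zeta(\gamma)|\leq16^{|Y|}\prod_{p\in Y,\,q_p=0}2\delta_0\prod_{q_p\neq0}2e^{-M|q_p|}.
\label{eq:activity}
\end{equation}
The extra factors of $2$ per link and per plaquette make Eq.~\eqref{eq:activity} valid also for complex $\beta$, $\kappa$, and $\psi_\ell$ close to their real values. The allowed distance depends on $\mathcal{Q}$ and $h$, but not on $J$, $M$, or $L$.

We use the standard convergence theorem~\cite{KP,Ueltschi}. Suppose that, for every $\gamma$, the sum of $|\zeta(\gamma')|e^{|\gamma'|}$ over polymers incompatible with $\gamma$ is at most $|\gamma|$. Then the logarithm of the polymer partition function is a sum of terms $\zeta_\Gamma$ over clusters $\Gamma$ of polymers. Each term is a combinatorial coefficient times a product of activities, and the sum of $|\zeta_\Gamma|$ over clusters incompatible with $\gamma$ is at most $|\gamma|$.

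The number of connected sets of $j$ plaquettes through a given one is at most $c^j$. For small $\delta_0$ and large $M$, the hypothesis therefore holds even after Eq.~\eqref{eq:activity} is multiplied by $e^{|\gamma|+M\|q\|_1/2}$. We obtain
\begin{gather}
V=-\sum_\ell\ln\int e^{\kappa h(X,\psi_\ell)}dX-\sum_\Gamma\zeta_\Gamma,\\
\sum_{\Gamma\ni p}e^{|\Gamma|+M\|q_\Gamma\|_1/2}\sup|\zeta_\Gamma|\leq1,
\label{eq:cluster}
\end{gather}
where $|\Gamma|$ and $\|q_\Gamma\|_1$ are summed over the polymers of $\Gamma$. In class B, complex conjugation of $X$ shows that $q$ and $-q$ have the same real weight apart from the phase. Hence $V$ is real and even. In class A it is manifestly real.

Let $t$ parametrize a short straight segment through a point of $\mathcal{Q}$, in any direction. Derivatives in $t$ are bounded by Cauchy's estimate. In class A the same holds for derivatives in $\eta$, each of which brings a factor $J^{-1/2}$. In class B, only clusters that contain a vortex depend on $\eta$. They do so through $e^{2\pi\ri\sqrt J(\eta,n_\Gamma)}$, with $\|n_\Gamma\|_1\leq c|\Gamma|^2$. In both classes $\zeta_\Gamma$ depends on a region of diameter at most $c|\Gamma|$. Equation~\eqref{eq:cluster} absorbs all powers of $|\Gamma|$. Labeling links by $y_i$, we conclude that for all $j,k\geq0$ and $m\geq1$,
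\begin{equation}
\sum_{y_2,\dots,y_m}\!(1+\mathrm{diam}\{y_i\})^j\sup_{t,\eta}|\partial_t^k\partial_{y_1}\!\cdots\partial_{y_m}V|\leq c_{jkm}.
\label{eq:quasilocal}
\end{equation}
The constant $\epsilon\coloneqq c_{D+1,0,2}$, which controls the Hessian $H=\nabla^2V$, satisfies
\begin{equation}
\epsilon\leq c/J\ \ (\text{A}),\qquad\epsilon\leq cJe^{-M/2}\ \ (\text{B}).
\label{eq:eps}
\end{equation}
We take $\epsilon\leq1/8$, and will impose one more smallness condition that depends only on $D$.

A local observable $O$ is included by inserting $1+\tau O$ with small $|\tau|$, and treating $\tau O$ as one more factor attached to its support. Differentiating at $\tau=0$ gives $\ev{O}=\mu(\tilde O)$, where $\tilde O(\eta)$ is a sum over clusters containing this factor. The same estimates give, for all $k,m\geq0$,
\begin{equation}
\sum_{y_1,\dots,y_m}\sup_{t,\eta}|\partial_t^k\partial_{y_1}\!\cdots\partial_{y_m}\tilde O|\leq c .
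\label{eq:obs}
\end{equation}

We can now prove (i) and (ii). In class B, a source for $n$ is a shift of $\eta$ in $V$. Since $V$ is even, $\mu(\nabla V)=0$, and Jensen's inequality gives
\begin{equation}
\ev{e^{\ri(f,n)}}=\mu\Big(e^{V(\eta)-V(\eta+\frac{f}{2\pi\sqrt J})}\Big)\geq e^{-\frac{\epsilon|f|^2}{8\pi^2J}}.
\label{eq:jensen}
\end{equation}
The choice $f=-\theta C$ is Eq.~\eqref{eq:emergent}. Expanding at small $f$ gives $4\pi^2J\ev{(f,n)^2}\leq\epsilon|f|^2$. Together with $\psi=P\psi-2\pi(1-P)n$, this proves Eq.~\eqref{eq:pole}.

Next let $f$ be a path from $x$ to $y$. Then $|Pf|^2$ is the effective resistance between the endpoints, which is bounded uniformly in $x$, $y$, and $L$ for $D\geq3$. Since $\varphi_y-\varphi_x=(Pf,\psi)+2\pi(Pf,n)$, Eq.~\eqref{eq:jensen} gives $\ev{\cos(\varphi_y-\varphi_x)}\geq e^{-(1+\epsilon)|Pf|^2/2J}$.

In class A, $\mu(\eta)$ is constant and exact, so it vanishes. The Hessian of the action in Eq.~\eqref{eq:eff} lies between $1-\epsilon$ and $1+\epsilon$, and therefore
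\begin{equation}
\frac{|Pf|^2}{1+\epsilon}\leq\mu\big((f,\eta)^2\big)\leq\frac{|Pf|^2}{1-\epsilon}.
\end{equation}
The upper bound is the Brascamp-Lieb inequality~\cite{BL}. For the lower bound, set $I=(Pf,\eta+\nabla V)$. Integration by parts gives $\mu((f,\eta)I)=|Pf|^2$ and $\mu(I^2)\leq(1+\epsilon)|Pf|^2$, and we apply the Schwarz inequality. This proves Eq.~\eqref{eq:pole}. For a path it also gives $\ev{\cos(\varphi_y-\varphi_x)}\geq1-|Pf|^2/J$, which exceeds $1/2$ at large $J$.

\paragraph{Smoothness}
It remains to prove (iii). A cluster expansion in $\eta$ is not available, because the kernel of $\Pi$ decays as $r^{-D}$ and is not absolutely summable. For the dipole gas, this difficulty was overcome by the renormalization group~\cite{GK,BY}. For convex gradient models, $C^2$ regularity of the surface tension was obtained by homogenization~\cite{AW}. We give a direct argument to all orders. It combines the Langevin coupling of Funaki and Spohn~\cite{FuSp} with sensitivity estimates of the kind developed by Gloria and Otto~\cite{GO}.

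We begin with estimates on $\Pi$. For $R\geq1$, let
\begin{equation}
P_R=\int_{R^2}^\infty d\tau\;d\,e^{-\tau d^\dag d}\,d^\dag .
\end{equation}
The same integral from $0$ is $P$. We split $\Pi=\Pi_<+\Pi_>$, with $\Pi_>=P_R$ in class A and $\Pi_>=-P_R$ in class B. Both $\Pi$ and $\Pi_<$ have $\ell^2$ norm at most one, and $\Pi_>$ annihilates constant one-forms.

The integrand is a second difference of the heat kernel. At distance $r$, it is bounded by $c_j\sigma^{-D-2}(1+r/\sigma)^{-j}$ for every $j$, where $\sigma^2=1+\tau$. On $\mathbb{Z}^D$ this follows by integrating by parts in momentum space. On the torus one sums over images for $\sigma\leq L$, and over the nonzero momenta for $\sigma>L$. Integrating over $\tau$, we find $|\Pi(y,y')|\leq c(1+r)^{-D}$ and
\begin{align}
|\Pi_<(y,y')|&\leq c(1+r)^{-D}(1+r/R)^{-2},\notag\\
|\Pi_>(y,y')|&\leq c(R+r)^{-D},
\label{eq:kernels}
\end{align}
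with $r=|y-y'|$. From now on, $c$ is also independent of $R$.

With $\ev{y}=1+|y|$ and $0\leq\alpha\leq1$, define
\begin{align}
|u|_\alpha^2&=\sum_y\ev{y}^{-\alpha}u(y)^2,\notag\\
|u|_*^2&=\sum_y\ev{y}^{1-D}(1+|y|/R)^{-2}u(y)^2 .
\end{align}
The weights in $|\cdot|_*$ sum to at most $cR$. We claim that $\Pi$ is bounded in $|\cdot|_\alpha$, and $\Pi_<$ in $|\cdot|_*$, by constants depending only on $D$.

The argument is Stein's~\cite{Stein}. Let $T$ be bounded in $\ell^2$ with kernel at most $c(1+r)^{-D}$, and let $0\leq b\leq(D-1)/2$. Conjugation by $\ev{y}^{-b}$ adds to $T$ the kernel $T(y,y')[(\ev{y'}/\ev{y})^b-1]$. When $\ev{y}$ and $\ev{y'}$ agree within a factor of two, this is at most $c(1+r)^{1-D}/\ev{y}$, which has bounded row and column sums. For smaller $\ev{y'}$ it is at most $c\ev{y}^{-D}$, and for larger $\ev{y'}$ it is at most $c\ev{y}^{-b}\ev{y'}^{b-D}$. These two parts pass the Schur test with test function $\ev{y}^{-D/2}$, because $b<D/2$. This proves the claim for $\Pi$.

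For $\Pi_<$, first conjugate by $(1+|y|/R)^{-1}$. This adds a kernel bounded by $|\Pi_<(y,y')|\,r/R$. By Eq.~\eqref{eq:kernels}, it is at most $c(1+r)^{-D}$ and is summable uniformly in $R$. The previous argument with $b=(D-1)/2$ then proves the claim.

By Eq.~\eqref{eq:quasilocal}, $H$ has norm at most $\epsilon$ in all these spaces. We choose $\epsilon$ so small that $TH$ has norm at most $1/2$, for $T=\Pi$ in $|\cdot|_\alpha$ and for $T=\Pi_<$ in $|\cdot|_*$. In the corresponding norm, a solution of $\partial_su=-u-THu+F$ with $u(0)=0$ then obeys
\begin{equation}
|u(s)|\leq\int_0^sds'\,e^{-(s-s')/2}|F(s')| ,
\label{eq:linear}
\end{equation}
even when $H$ depends on $s$.

Now consider the Langevin equation for $\mu$,
\begin{equation}
d\eta=-(\eta+\Pi\nabla V)\,ds+\sqrt2\,\Pi\,dB,\quad\eta(0)=0,
\label{eq:langevin}
\end{equation}
with the same Brownian motion $B$ for all $t$. We write $\E$ for the average over $B$ and $\|\cdot\|_p$ for its $L^p$ norm, $p\geq2$. Since the noise is additive, $\eta$ is smooth in $t$ and in $B$. For $k\geq1$, the derivatives $u_k=\partial_t^k\eta$ satisfy
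\begin{equation}
\partial_su_k=-u_k-\Pi G_k,\quad G_k\coloneqq\frac{d^k\nabla V}{dt^k}=Hu_k+b_k .
\label{eq:uk}
\end{equation}
Here $b_k$ is a finite sum of derivatives of $V$, each contracted with at most $k$ factors $u_i$, $1\leq i<k$. We want to bound
\begin{equation}
N_{k,p}\coloneqq\sup_{t,s,y}\|u_k(s,y)\|_p
\end{equation}
uniformly in $L$. At fixed $L$ it is finite, by Eq.~\eqref{eq:linear} in $\ell^2$ and induction on $k$.

Let $\partial_e$ be the derivative under the shift $dB\to dB+e\,ds$, with $\int|e|^2ds\leq1$. Set $v_0=\partial_e\eta$ and $v_k=\partial_eu_k$. Equation~\eqref{eq:linear} with $F=\sqrt2\,\Pi e$ gives $|v_0|\leq\sqrt2$. We show by induction on $k\geq1$ that $N_{k,p}$ and $\|\sup_e|v_k|_\alpha\|_p$ are bounded uniformly in $L$ and $s$, for all finite $p$ and all $0<\alpha\leq1$. It suffices to treat large $p$.

First we bound the sensitivity. Set $[u]=\sup_y\ev{y}^{-\alpha/4k}|u(y)|$. Bounding the supremum of the $p$th power by a sum gives $\|[u_i]\|_p\leq cN_{i,p}$ for $p>4kD/\alpha$. Write $\partial_eG_k=Hv_k+r_k$. One term of $r_k$ is $\nabla^3V$ contracted with $u_k$ and $v_0$. Every other term contains one $v_j$ with $j<k$, and at most $k$ factors $u_i$ with $i<k$. Equation~\eqref{eq:quasilocal} and the Schur test then give
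\begin{equation}
|r_k|_\alpha\leq c[u_k]\,|v_0|+c\Big(1+\sum_{i=1}^{k-1}[u_i]\Big)^k\sum_{j<k}|v_j|_{\alpha/2}.
\end{equation}
The second term has bounded moments by the induction hypothesis and H\"older's inequality. Since $\partial_sv_k=-v_k-\Pi Hv_k-\Pi r_k$, Eq.~\eqref{eq:linear} yields
\begin{equation}
\Big\|\sup_e\big(|v_k|_\alpha+|\partial_eG_k|_\alpha\big)\Big\|_p\leq c\,(1+N_{k,p}).
\label{eq:sens}
\end{equation}

Second, we bound the long-range part of Eq.~\eqref{eq:uk}. By translation invariance, $\E G_k$ is a constant one-form, so that $\Pi_>G_k$ has mean zero. We use the Gaussian inequality $\|F-\E F\|_p\leq c_p\|\sup_e|\partial_eF|\|_p$~\cite{Pisier}. For a link $o$ at the origin, Eq.~\eqref{eq:kernels} gives $\sum_y\Pi_>(o,y)^2\ev{y}\leq cR^{1-D}$. The Schwarz inequality and Eq.~\eqref{eq:sens} with $\alpha=1$ imply, at $o$ and hence at every link,
\begin{equation}
\|\Pi_>G_k(s,y)\|_p\leq cR^{(1-D)/2}(1+N_{k,p}).
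\label{eq:long}
\end{equation}

Third, we write Eq.~\eqref{eq:uk} as
\begin{equation}
\partial_su_k=-u_k-\Pi_<Hu_k-(\Pi_<b_k+\Pi_>G_k).
\end{equation}
The induction hypothesis and Eq.~\eqref{eq:kernels} give $\|\Pi_<b_k(s,y)\|_p\leq c\ln2R$. We have $|u_k(o)|\leq|u_k|_*$, and Minkowski's inequality gives $\||F|_*\|_p\leq cR^{1/2}\sup_y\|F(y)\|_p$ for any $F$. Equation~\eqref{eq:linear} in the norm $|\cdot|_*$ thus implies
\begin{equation}
N_{k,p}\leq cR^{1/2}\ln2R+cR^{1-D/2}(1+N_{k,p}).
\end{equation}
Since $D\geq3$, we can choose $R$, depending on $k$ and $p$ but not on $L$, such that $cR^{1-D/2}\leq1/2$. This bounds $N_{k,p}$, and Eq.~\eqref{eq:sens} completes the induction. Only $R$ had to be adjusted to $k$ and $p$, so a single value of $\epsilon$ works to all orders. By Eq.~\eqref{eq:obs} and the chain rule,
\begin{equation}
\sup_{L,s,t}\Big|\frac{d^k}{dt^k}\E\,\tilde O(\eta(s))\Big|<\infty\quad\text{for every }k.
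\label{eq:final}
\end{equation}

Finally we take the limits. Let $\eta'$ be the stationary solution driven by the same noise. Then $|\eta(s)-\eta'(s)|\leq e^{-s/2}|\eta'(0)|$, and $\mu(|\eta|^2)\leq cL^D$ by the Brascamp-Lieb inequality. Translation invariance and Eq.~\eqref{eq:obs} give $|\E\tilde O(\eta(s))-\ev{O}|\leq ce^{-s/2}$.

Next replace $\Pi$ by $\Pi_<$ in Eq.~\eqref{eq:langevin}. Let $\chi$ be the supremum over $s$ of the root-mean-square change of $\eta$ per link. Subtracting the two equations in integral form gives $\chi\leq\epsilon\chi+cR^{(1-D)/2}$. Here Eq.~\eqref{eq:kernels} bounds the omitted noise. The omitted drift $\Pi_>\nabla V$ is bounded as in Eq.~\eqref{eq:long}, using $\partial_e\nabla V=Hv_0$.

At fixed $s$ and $R$, the kernel of $\Pi_<$ and the cluster sums converge absolutely to their counterparts on $\mathbb{Z}^D$. The Picard iteration of the truncated equation therefore converges uniformly in $L$, and each iterate has a limit as $L\to\infty$. Since both errors above are uniform in $L$, $\ev{O}$ converges as $L\to\infty$.

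A pointwise convergent sequence of functions whose derivatives of each order are uniformly bounded converges with all its derivatives. Directional derivatives determine all partial derivatives. Equation~\eqref{eq:final} therefore proves (iii).

\paragraph{Examples}
We apply the result to the two examples of Ref.~\cite{HK}.

The first is the $\mathrm{U}(1)\times\mathrm{U}(1)$ model of Ref.~\cite{CJSY1}, with $\Gc=\mathrm{U}(1)$ and $K=2$. The charged fields are $\phi_\pm=\xi^{\pm1}e^{\ri\varphi/2}$, and the neutral field is $\phi_0=e^{-\ri\varphi}$. The massive phase of $\phi_+\phi_-\phi_0$ is thus frozen. With $X=e^{\ri A}$, the hopping terms of $\phi_\pm$ add up to
\begin{equation}
h=2\cos(\psi/2)\cos A .
\label{eq:u1}
\end{equation}
In class A, this is the abelian model of Ref.~\cite{Hayashi} at infinite cubic coupling, with the vortex-free kinetic term of Ref.~\cite{CJSY2} for $\phi_0$. The result applies in the region~\eqref{eq:strip}, from $\kappa=0$ up to any prescribed value.

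The second is the Ginzburg-Landau model of the CFL phase, with $\Gc=\mathrm{SU}(3)$, $K=3$, and a diquark field $\Phi\in\mathrm{U}(3)$. The hopping term is
\begin{equation}
h=\tfrac13\,\mathrm{Re}\tr\big(Xe^{\ri\psi/3}\big),
\label{eq:cfl}
\end{equation}
and the result again applies in the region~\eqref{eq:strip}. Flavor symmetry is not needed, since a diagonal matrix of unequal weights can be inserted in the trace.

To reach weak gauge coupling, replace $\psi$ in Eqs.~\eqref{eq:u1} and \eqref{eq:cfl} by $\psi_0\tanh(\psi/\psi_0)$. This adds only terms of third and higher order in $\psi$. For Eq.~\eqref{eq:u1}, condition~\eqref{eq:pin} then holds whenever $0<\psi_0<\pi$. For Eq.~\eqref{eq:cfl}, it holds for small $\psi_0$, because $|\mathrm{Im}\tr X|\leq c|w(X)|$ on $\mathrm{SU}(3)$. The result then applies in the region~\eqref{eq:wedge}.

Both examples also have a class B version, $h=w(X)=-\|g_\ell-a_\ell\|_\mathrm{HS}^2/2N$. This is the two-derivative mass term of the coset theory, and it satisfies Eq.~\eqref{eq:pin}. In particular, an $\mathrm{SU}(3)$ superfluid in $3+1$ dimensions with dynamical nonabelian vortices can be taken smoothly from the confining point to a Higgs point with arbitrarily large $\beta$.

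\paragraph{Winding vs.\ holonomy}
Equation~\eqref{eq:W} explains why the symmetry survives in the confinement regime. It is the $\mathbb{Z}_K$ subgroup of the $\mathrm{U}(1)$ winding symmetry of the superfluid. Special cases of this identity were noticed before. Reference~\cite{HT} observed that the two symmetries act in the same way on CFL vortices, and Ref.~\cite{HHK} noted that $W=-1$ around a unit vortex of the abelian model at all couplings. The physical Wilson loop is a different operator,
\begin{equation}
\tr\rho\Big[\prod_{\ell\in C}g_\ell\Big]=W(\rho,C)\,\tr\rho\Big[\prod_{\ell\in C}X_\ell\Big].
\end{equation}
Any dependence of the holonomy on the couplings comes from the last factor, which is a line operator of the massive field. Statement (iii) does not constrain its limit for large loops, and we do not decide between the values found in Refs.~\cite{Hayashi,CJSY2}. For our actions, however, the question about the bulk is answered in either case. If the holonomy jumps somewhere in $\mathcal{Q}$, the free energy and all local observables remain smooth across the jump. Transitions localized on a vortex~\cite{HHK} are likewise compatible with (iii).

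\paragraph{Phase transition vs.\ continuity}
Reference~\cite{HK} proposed the order parameter $\Delta=\lim\ev{\tr\Phi_x^\dag g\cdots g\,\Phi_y}$, with the limit taken at infinite separation. It was expected to vanish only in the confinement regime. In fact, it vanishes at all finite $\beta$ and $\kappa$, by the usual perimeter bound~\cite{SY}.

To see this, write the operator as $\tr\prod_\ell X_\ell e^{\ri\psi_\ell/K}$ on a simple path of length $l$. Choose at least $l/6D$ of its links, no two in a common plaquette. Given all other variables, the chosen $X_\ell$ are independent. Each has density at least $\varrho=e^{-4(D-1)\beta-2\kappa\sup|h|}$ with respect to the Haar measure. Since $\int X\,dX=0$, each conditional mean has norm at most $1-\varrho$. The correlator is thus at most $N(1-\varrho)^{l/6D}$ in modulus, and $\Delta=0$. One can divide out the perimeter decay~\cite{FM}, but by (iii) the resulting ratio cannot signal a bulk transition of finite order in $\mathcal{Q}$.

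The result has several limits. We proved infinite differentiability rather than analyticity, so an essential singularity is not excluded. The thresholds for $J$ and $M$ depend on $\mathcal{Q}$. We have not treated dynamical vortices together with a $\psi$-dependent $h$, nor the unmodified hopping terms~\eqref{eq:u1} and \eqref{eq:cfl} at large $\beta$. Our models are also bosonic. In QCD, the path traced by the chemical potential may still cross a transition, and the quarks can supply topological distinctions of their own~\cite{DH}. Such a transition would need a reason other than the symmetry-breaking pattern, the emergent $\mathbb{Z}_K$ symmetry, or the fractional vortices, since all three are present in the models shown here to be continuous.

\end{document}
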